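# Interacting massive fields in AdS(d)

Claude

*Autonomous unpublished manuscript*

**Abstract**

Interactions of massive bosonic and fermionic fields of arbitrary symmetry type in AdS(d), $d\ge4$, are studied in the light-cone formulation. All local vertices with any number of fields are found. The number of cubic vertices does not depend on the masses and equals the number of $so(d-2)$ invariants in the product of the three spin representations. Every vertex extends to a local realization of the AdS algebra to all orders in the fields.

## 1 Introduction

A string in AdS space is expected to carry a tower of massive fields of all symmetry types. A light-cone description of such fields needs free actions and interaction vertices. Using the formalism of [2], Metsaev obtained in [1] the free actions for totally symmetric massive bosons and fermions. He later treated several families of mixed-symmetry fields [3], and recently gave a general free formulation on the surface of initial data [4].

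Much less is known about vertices. Light-cone cubic vertices for massive fields were found in flat space [5]. In AdS, the light-cone vertices known to us are those of massless fields in four dimensions [6,7]. In the covariant approach, the transverse traceless cubic couplings of totally symmetric bosons are known and have been matched with conformal three-point structures [8]. These results do not determine which local light-cone interactions massive AdS fields admit. That is the problem solved here.

We consider fields associated with the representations $D(E_0,\mathbf h)$ of $so(d-1,2)$, $d\ge4$. Here $\mathbf h=(h_1,\dots,h_\nu)$, $\nu=[\frac{d-1}2]$, is any integer or half-integer highest weight of $so(d-1)$. Let $k$ be the number of entries with $|h_j|=h_1$. Scalars may have any real $E_0$. For fields with spin we assume

$$E_0>h_1+\max\Big\{d-2-k,\ \frac{d-1}2\Big\}.\tag{1.1}$$

For $k<\nu$ this is the whole unitary massive range [9]. In particular, for $d\ge5$ it contains all totally symmetric fields of [1]. For $k=\nu$ it omits an interval of length at most one, where our results still hold except at finitely many $E_0$.

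The results are as follows.

i) Every local light-cone vertex is given, up to field redefinitions, by one formula, Eq. (4.2).

ii) Three massive fields have exactly $\dim(U_1\otimes U_2\otimes U_3)^{so(d-2)}$ cubic vertices, where $U_a$ are their $so(d-1)$ representations. No condition relating the three masses is needed.

iii) There are no obstructions at higher orders.

Thus we obtain all local interacting completions of the actions of [1] and of their mixed-symmetry counterparts. The analysis is classical and formal in powers of the fields. As usual, boundary terms at $z=0$ and zero modes of $\partial^+$ are dropped.

Three ideas are borrowed. Tensoring with a finite-dimensional representation is the translation principle, known in physics through weight-shifting operators [10]. Recasting the light-cone equations as an on-shell invariance condition was done in flat space in [11]. The covariant phase space and its perturbative Darboux reduction are standard [12].

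## 2 Light-cone action and the problem of interaction

We use the metric $ds^2=(2dx^+dx^-+dx^Idx^I)/z^2$, where $x^I=(x^i,z)$, $i=1,\dots,d-3$. We write $\beta\equiv\partial^+$, so that $x^-=-\partial_\beta$. The free action of [1] is

$$S_2=\frac12\int d^dx\,\langle\phi^\dagger|\,2\beta\partial^-+\partial^I\partial^I-\frac{A}{z^2}\,|\phi\rangle .\tag{2.1}$$

For fermions the independent field is $\beta^{1/2}\phi$, which reproduces the shift of $x^-$ used in [1].

On the surface $\Sigma=\{x^+=0\}$, the kinematical subalgebra $\mathfrak k$ of $\mathfrak g=so(d-1,2)$ acts by

$$\begin{aligned}
&P^+=\beta,\qquad J^{+i}=-x^i\beta,\qquad K^+=-\tfrac12x^Ix^I\beta,\qquad J^{+-}=-x^-\beta,\\
&P^i=\partial^i,\qquad J^{ij}=x^i\partial^j-x^j\partial^i+M^{ij},\qquad D=x^-\beta+x^I\partial^I+\tfrac{d-2}2,\\
&K^i=-\tfrac12x^Jx^J\partial^i+x^iD+M^{iJ}x^J .
\end{aligned}\tag{2.2}$$

The dynamical generators are

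$$P^-=\frac1{2\beta}\Big(-\partial^I\partial^I+\frac A{z^2}\Big)\tag{2.3}$$

and $J^{-i},K^-$, which follow from $P^-$ by commutation with $K^i$.

The generators $P^i,J^{ij},D,K^i$ span $\mathfrak m=so(d-2,1)$. Let $U$ be the finite-dimensional representation of $\mathfrak m$ with highest weight $\mathbf h$. A subscript $U$ denotes the matrix of a generator in it. The field $D(E_0,\mathbf h)$ takes values in $U$, and

$$M^{ij}=J^{ij}_U,\quad M^{iz}=K^i_U+\tfrac12P^i_U,\quad A=(\kappa-D_U)^2-\tfrac14+P^i_UP^i_U,\quad \kappa\equiv E_0-\tfrac{d-1}2 .\tag{2.4}$$

These preparatory formulas are derived and compared with [1] in Appendix A.

An operator is called *local* if it is a matrix polynomial in $x^-,x^i,z^{\pm1/2},\partial^I,\beta^{\pm1}$. A *local functional* of $n\ge3$ fields is a finite sum of terms

$$F=\int_\Sigma dx^-d^{d-2}x\ a(x)\,b(\partial^I_a,\beta_a)\,\phi_1\cdots\phi_n .\tag{2.5}$$

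Here $a$ is polynomial in $x^-,x^i,z^{\pm1/2}$. The factor $b$ is polynomial in $\partial_a^I$, $\beta_a$ and $1/\beta_S$, where $\beta_S=\sum_{a\in S}\beta_a$ and $S$ runs over the proper non-empty subsets of the fields. The fields are supported away from $z=0$ and $\beta_S=0$, so integration by parts is allowed. This class is closed under the Poisson bracket of (2.1). We write $F\cdot G$ for the variation of $F$ under $\delta\phi=G\phi$.

An interacting theory is a set of charges $\hat G=G_{[2]}+G_{[3]}+\dots$ with the following properties. The $G_{[2]}$ are the free charges, the $G_{[n]}$ are local, $G_{[n]}=0$ for $G\in\mathfrak k$ and $n\ge3$, and the Poisson brackets reproduce $\mathfrak g$. At order $n$ the last condition reads

$$G_{[n]}\cdot H-H_{[n]}\cdot G-[G,H]_{[n]}=-\sum_{\substack{l+m=n+2\\ l,m\ge3}}\{G_{[l]},H_{[m]}\}.\tag{2.6}$$

The action is $S_2+\int dx^+\sum_{n\ge3}P^-_{[n]}$.

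An *$n$-point vertex* is a local solution $G_{[n]}=c(G)$ of the homogeneous equations

$$c(G)\cdot H-c(H)\cdot G=c([G,H]),\qquad c(\mathfrak k)=0 .\tag{2.7}$$

It is *trivial* if $c(G)=u\cdot G$ for a local functional $u$. A canonical transformation then removes it.

We work over the complex numbers and treat $\phi$ and $\phi^\dagger$ as independent. Since Eqs. (2.6) are real, real solutions follow by taking real parts at each order. For identical fields one takes graded symmetric parts.

## 3 Massive fields as parts of scalar fields

Let $W$ be the finite-dimensional representation of $\mathfrak g$ with highest weight $\mathbf w=(h_1,h_1,h_2,\dots,h_\nu)$. The first entry refers to $-J^{+-}$. The eigenspace $J^{+-}_W=-h_1$ is $U$.

Consider a light-cone scalar $\varphi$ with values in $W$, with lowest energy $\Delta=E_0-h_1$ and the same statistics as $\phi$. It transforms by $G+G_W$, where $G$ is the scalar generator. We call it a *$W$-valued scalar*.

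**Proposition.** *There are local operators $\mathcal T$ and $\mathcal T'$, commuting with $\mathfrak g$, which map the massive field to the $W$-valued scalar and back, with $\mathcal T'\mathcal T=1$. The first is*

$$\mathcal T=\rho_\Delta\,\exp(y_\alpha N_W^\alpha)\,\Lambda\,\rho_{E_0}^{-1}\beta^{-\epsilon}.\tag{3.1}$$

*The projector $\Pi=\mathcal T\mathcal T'$ is the polynomial (3.6) in the Casimir operator.*

In (3.1), $\epsilon=0$ for bosons and $\epsilon=\frac12$ for fermions. The index $\alpha$ takes the values $+,i,-$, and

$$N^\alpha=(P^+,-J^{+i},K^+),\qquad \rho_\Delta=z^{d/2-\Delta}\beta^{\,d-2-\Delta},\qquad \Lambda=e^{-x^iP^i_U}z^{-D_U},\tag{3.2}$$

$$y_+=\partial_\beta-\frac{x^i}\beta\partial^i+\frac{x^ix^i-z^2}{2\beta z}\partial_z,\qquad y_i=\frac1\beta\Big(\partial^i-\frac{x^i}z\partial_z\Big),\qquad y_-=-\frac1{\beta z}\partial_z .\tag{3.3}$$

The operator $\mathcal T$ is local. Indeed, the $N_W^\alpha$ are nilpotent, $\rho_\Delta y_\alpha\rho_\Delta^{-1}$ is local, and $\rho_\Delta\rho_{E_0}^{-1}\beta^{-\epsilon}=z^{h_1}\beta^{h_1-\epsilon}$.

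We turn to the derivation. The generator $J^{+-}$ grades the algebra as $\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}$. The $N^\alpha$ span $\mathfrak g_1$, and the dynamical generators span $\mathfrak g_{-1}$. In (2.2), $N^\alpha$ acts as multiplication by

$$q^\alpha=\beta\,(1,\ x^i,\ -\tfrac12x^Ix^I),$$

and the operators (3.3) are $y_\alpha=\partial/\partial q^\alpha$. The covariance of the initial surface under $\mathfrak m$ used here is the one made manifest in [4].

Any module $Y$ of $\mathfrak g_0\oplus\mathfrak g_{-1}$ defines the standard conformal realization [13] on $Y$-valued functions of $y$, with $q^\alpha=-\partial/\partial y_\alpha$:

$$G\mapsto v_\alpha(y)\,q^\alpha+G'(y)_Y,\qquad e^{-y\cdot N}Ge^{y\cdot N}=v_\alpha(y)N^\alpha+G'(y),\qquad G'\in\mathfrak g_0\oplus\mathfrak g_{-1}.\tag{3.4}$$

Let $(E_0,U)$ be the module $U$ with $J^{+-}=-E_0$ and $\mathfrak g_{-1}=0$. It gives a conformal primary $\psi$ of dimension $E_0$ and spin $\mathbf h$. Appendix A shows that the substitution $\psi=\Lambda\rho_{E_0}^{-1}\phi$ turns (3.4) into (2.2)–(2.4).

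It follows from (3.4) that conjugation by $\rho_\Delta e^{y\cdot N_W}$ turns the $W$-valued scalar into the realization with $Y=(\Delta,\mathbf 1)\otimes W$. This module is filtered by the eigenvalues of $J^{+-}$. Its irreducible constituents are $(\Delta+j,U')$, where $U'$ has highest weight $\mathbf h'$ and $\mu=(j,\mathbf h')$ is a weight of $W$. The constituent $\mu=\mathbf w$ is the submodule $(E_0,U)$, and all others have $j<h_1$. Hence $\mathcal T$ commutes with $\mathfrak g$.

The quadratic Casimir operator $\mathcal C$ acts on the constituent $\mu$ by the number

$$\gamma_\mu=\Delta(\Delta+1-d)+2\,\mathbf r\cdot\mu+\mu^2,\qquad r_0=\Delta-\tfrac{d-1}2,\qquad r_j=\tfrac{d-1}2-j\quad(j\ge1).\tag{3.5}$$

We claim that $\gamma_\mu<\gamma_{\mathbf w}$ for $\mu\ne\mathbf w$. We have $\mu^2\le\mathbf w^2$, and $\mathbf w-\mu$ is a non-empty sum of positive roots $\alpha$ with $\alpha\cdot\mathbf w>0$. So it suffices to show that $\alpha\cdot\mathbf r>0$ for these roots.

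Condition (1.1) says that $r_0>0$ and $r_0>\frac{d-3}2-k$. The first inequality settles all positive roots except $e_0-e_j$. Such a root has $\alpha\cdot\mathbf w>0$ only if $h_j<h_1$. Then either $j>k$ and $r_j\le\frac{d-3}2-k$, or $h_j<0$ and $r_j=0$. In both cases $r_0>r_j$, which proves the claim.

We can therefore define

$$\Pi=\prod_{\mu\ne\mathbf w}\frac{\mathcal C-\gamma_\mu}{\gamma_{\mathbf w}-\gamma_\mu},\tag{3.6}$$

where the product runs over the constituents with multiplicity. This operator maps everything into the image of $\mathcal T$ and is the identity there. With $\mathrm{pr}_U$ the projection of $W$ onto $U$, the local operator

$$\mathcal T'=\beta^\epsilon\rho_{E_0}\Lambda^{-1}\,\mathrm{pr}_U\,e^{-y\cdot N_W}\rho_\Delta^{-1}\,\Pi$$

has the required properties. This proves the Proposition.

Condition (1.1) was used only to ensure $\gamma_\mu\neq\gamma_{\mathbf w}$. These differences are non-constant linear functions of $E_0$. So the Proposition holds for all but finitely many complex $E_0$.

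## 4 Interaction vertices

Take $n\ge3$ scalars $\varphi_a$ of arbitrary masses, with values in arbitrary finite-dimensional representations $W_a$ of $\mathfrak g$, and put $W=\bigotimes_aW_a$. The fields $\Phi_a=z^{(d-2)/2}\varphi_a$ obey $\nabla^2\Phi_a=m_a^2\Phi_a$, where $m_a^2=\Delta_a(\Delta_a+1-d)$. They transform by $\xi_G+G_{W_a}$, where $\xi_G$ is the Killing vector of $G$.

Let $\mathfrak l=so(d-1,1)$ be the stabilizer of the point $x_0$ given by $x^\pm=x^i=0$, $z=1$. Covariant Lagrangians correspond to $\mathfrak l$-invariant polynomials $f(p_1,\dots,p_n)$ with values in $W^*$:

$$\mathcal L_f=\frac{d^dx}{z^d}\,\Big\langle f(\nabla_1,\dots,\nabla_n)\,z^{D_W}e^{x\cdot P_W},\ \Phi_1\otimes\dots\otimes\Phi_n\Big\rangle .\tag{4.1}$$

Here $x\cdot P=x^+P^-+x^-P^++x^iP^i$. The symmetrized covariant derivatives act only on the fields and are taken in the frame $z\partial_\mu$.

Let $\mathcal R_n$ be the polynomial ring in the $p_a$ modulo the ideal generated by $p_a^2$ and $\sum_ap_a$. Choose a graded $\mathfrak l$-invariant complement $\mathcal H_n$ of this ideal, and put

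$$\mathcal V_n=(\mathcal H_n\otimes W^*)^{\mathfrak l}.$$

**Theorem 1.** *For $W$-valued scalars, the formula*

$$c_f(G)=\int_\Sigma i_{\xi_G}\mathcal L_f\,,\tag{4.2}$$

*with $\partial^-$ eliminated by the free equations, identifies $\mathcal V_n$ with the space of vertices modulo trivial ones.*

*For massive fields, the projectors $\Pi_a$ act on this space by composition. Every vertex is equivalent to (4.2) with $\varphi_a=\mathcal T_a\phi_a$, for exactly one $f\in\Pi_1\cdots\Pi_n\mathcal V_n$.*

Explicitly, $P^-_{[n]}$, $J^{-i}_{[n]}$ and $K^-_{[n]}$ are the integrals of the density (4.1) with the weights $1$, $-x^i$ and $-\frac12x^Ix^I$.

The second statement follows from the first. By the Proposition, the massive field is a local direct summand of the scalar, so its vertices form the image of $\Pi_1\cdots\Pi_n$. We prove the first statement in four steps.

**i) $c_f$ is a vertex.** For $G\in\mathfrak k$ the vector $\xi_G$ is tangent to $\Sigma$, so $c_f(G)=0$. The variation of $\mathcal L_f$ under $H$ is its Lie derivative $L_H\mathcal L_f$. For a top form, $i_GL_H\mathcal L_f$ and $L_Gi_H\mathcal L_f$ differ by an exact form. Eq. (2.7) then follows from $[L_G,i_H]=i_{[G,H]}$.

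**ii) Space-time functionals and their symbols.** Put $t=x^+$, and let $P$ be the full generator $P^-$, including $P^-_W$. Evaluating a local functional on $e^{tP}\varphi$ gives a local functional of the solution on the slice $x^+=t$. Let $\mathcal S$ be the space of such functionals with coefficients polynomial in $t$, modulo the image of

$$\frac{dF}{dt}=\partial_tF+F\cdot P .$$

Its elements are on-shell space-time functionals, and $\mathfrak g$ acts on them.

Remove all derivatives from the $n$-th field by parts, and assign degree one to $\partial^I_a$ and $\beta_a$. The *symbol* of a functional is its part of highest degree, with $\partial_a$ replaced by $p_a$. The operator $d/dt$ multiplies the symbol by

$$\sum_ap_a^-,\qquad p_a^-=-\frac{p_a^Ip_a^I}{2\beta_a}.$$

In particular, the map $F\mapsto F\cdot P$ is injective.

The operator $d/dt$ raises the order in $\partial^z_1$ by two. Its top coefficient is $-\frac12(\beta_1^{-1}+\beta_n^{-1})$ plus terms that lower the degree and the power of $x^-$. This coefficient is invertible, because $\beta_1+\beta_n$ is an allowed denominator for $n\ge3$. So each class in $\mathcal S$ has a unique representative at most linear in $\partial_1^z$, and reduction to it never raises the degree.

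Consequently a non-zero class has a definite degree and a non-zero symbol $v(x,p)$. At each $x$, this symbol lies in $\mathcal R_n[\beta_S^{-1}]\otimes W^*$.

Now vary an integrand $a\,b$ of the type (2.5) by a Killing vector $\xi$. Up to a total derivative, the result is

$$a\Big[b,\sum_a\xi_a\Big]-\partial_\mu(a\xi^\mu)\,b,$$

plus terms from $G_W$ and from the factors $z^{(d-2)/2}$, which contain no new derivatives. Replacing $\partial^-$ by $P^-$ does not raise the degree. Hence $\mathfrak g$ does not raise the degree on $\mathcal S$. It acts on symbols by the cotangent lift of $\xi_G$, together with its action on $W^*$ and a density weight.

**iii) A vertex is determined by the class of $c(P)$ in $\mathcal S$, and this class is invariant.** On the slice $x^+=t$ the generator $G$ acts as $G_t=e^{t\,\mathrm{ad}P}G$, which is polynomial in $t$. By (2.7),

$$c(P)\cdot G_t=c(G_t)\cdot P+c([P,G_t])=\frac d{dt}c(G_t).$$

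So the class is invariant. It vanishes for trivial vertices.

Conversely, suppose $c(P)=du/dt$. If $u$ depended on $t$, its top coefficient would be annihilated by $P$, which is impossible. So $c(P)=u\cdot P$ with $u$ independent of $t$. The difference $c'(G)=c(G)-u\cdot G$ then satisfies

$$c'(G)\cdot P=c'([G,P]).$$

Since $\mathrm{ad}P$ is nilpotent and $P$ acts injectively, $c'=0$. Thus $c$ is trivial.

**iv) Every invariant class comes from a unique $f\in\mathcal V_n$.** Let $v$ be the symbol of a non-zero invariant class. The translations and $D$ act transitively on the Poincaré patch, so $v$ is determined by $v(x_0,p)$. This value is non-zero and $\mathfrak l$-invariant.

Appendix B shows that an $\mathfrak l$-invariant element of $\mathcal R_n[\beta_S^{-1}]\otimes W^*$ has no poles. Hence the degree of the class is non-negative, and $v(x_0,p)$ is represented by a homogeneous $f\in\mathcal V_n$.

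The class of $c_f(P)$ is that of $\mathcal L_f$, and it has the same symbol $v$. Subtracting it lowers the degree. Since non-zero invariant classes have non-negative degree, the process ends at zero after finitely many steps.

Finally, $\mathcal R_n$ embeds in $\mathcal R_n[\beta_S^{-1}]$ by Appendix B. So a non-zero $f\in\mathcal V_n$ has a non-zero symbol, which gives uniqueness. This proves Theorem 1.

## 5 Cubic vertices

**Theorem 2.** *For three distinct massive fields, the number of independent non-trivial cubic vertices is*

$$\dim\,(U_1\otimes U_2\otimes U_3)^{so(d-2)} .\tag{5.1}$$

This is also the number of conformal three-point structures of three long operators [14]. The theorem includes the extremal energies, for which one $E_0$ exceeds the sum of the other two by a non-negative integer. For example, three vector fields have 7 vertices in $d=4$, 5 in $d=5$ and 4 in $d\ge6$. Three spin-two fields have 11 vertices in $d\ge6$.

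As an illustration, take two scalars and a vector field with $m^2=(E_0-1)(E_0+2-d)$. Here $W_3=\mathfrak g$. Let $\mathsf A^\mu(x)$ be the value at $x$ of the Killing vector $\Phi_3(x)$. In terms of the normalized components $\phi^I,\phi$, Eq. (3.1) gives the Proca field

$$\mathsf A_\mu=\tfrac1m\,\partial_\mu\big(z^{(d-2)/2}\phi\big)+a_\mu,\qquad a^+=0,\qquad a^I=z^{(d-4)/2}\phi^I,$$

where the indices of $a$ are flat and $a^-$ follows from the Proca equation. The coupling $\mathsf A^\mu(\Phi_2\partial_\mu\Phi_1-\Phi_1\partial_\mu\Phi_2)$ gives the only vertex. Up to a trivial one, it is

$$\begin{aligned}
P^-_{[3]}=\int_\Sigma z^{\frac{d-4}2}\Big\{&\Big[\partial_1^I-\partial_2^I-\frac{\beta_1-\beta_2}{\beta_3}\Big(\partial_3^I-\frac{d-4}{2z}\delta^{Iz}\Big)\Big]\phi^I\\
&-\frac1z\Big[m\,\frac{\beta_1-\beta_2}{\beta_3}+\frac{m_1^2-m_2^2}{m}\Big]\phi\Big\}\,\phi_1\phi_2 .
\end{aligned}\tag{5.2}$$

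We now derive (5.1). By Theorem 1, the required number is the trace of $\Pi_1\Pi_2\Pi_3$ on $\mathcal V_3$. We show that this trace is independent of the masses, and then evaluate it at large masses.

The generators $p_a^2$ and $\sum_ap_a$ form a regular sequence (Appendix B). Therefore $\mathcal H_3$ restricts isomorphically to the ring of polynomial functions on the smooth variety

$$Z'=\Big\{p_a^2=1,\ \sum_ap_a=0\Big\}=SO(d,\mathbb C)/SO(d-2,\mathbb C).$$

Evaluation at a point of $Z'$ thus identifies $\mathcal V_3$ with $(W^*)^{so(d-2)}$. Choose a basis $f_i$ of this finite-dimensional space, with $f_i$ homogeneous of degree $d_i$.

Let $\Gamma^A$ be the transvections at $x_0$, that is, the generators of $\mathfrak g$ orthogonal to $\mathfrak l$, normalized by $\Gamma^z=D$. At $x_0$ the Casimir operator of the $a$-th field is

$$\mathcal C_a=\nabla_a^2+2\,\Gamma^A_{W_a}\nabla_{aA}+\text{const}.$$

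Composing $\mathcal L_f$ with $\mathcal C_a-m_a^2$ therefore replaces $f$ by $2f\,\Gamma_{W_a}\!\cdot p_a$, plus terms of lower degree that do not involve the masses.

The result is brought back to $\mathcal V_3$ by two rules. The field equations replace $p_a^2$ by $m_a^2$, and integration by parts replaces $\sum_ap_a$ by zero. Each rule holds up to mass-independent terms of lower degree in $p$.

Write $r_{0a}$ for the parameter $r_0$ of the $a$-th field, so that $m_a^2=r_{0a}^2-\frac14(d-1)^2$. It follows that the matrix element of $\mathcal C_a-m_a^2$ from $f_j$ to $f_i$ is a polynomial in $r_{01},r_{02},r_{03}$ of degree at most $d_j+1-d_i$. Its part of that degree describes multiplication by $2\Gamma_{W_a}\!\cdot p_a$ on the variety $p_b^2=r_{0b}^2$, $\sum_bp_b=0$.

By (3.6), the trace of $\Pi_1\Pi_2\Pi_3$ is thus a rational function of the $r_{0a}$. Wherever the projectors are defined it is an integer. Hence it is constant.

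Put all $r_{0a}=R$ and let $R\to\infty$. After the basis is rescaled by the powers $R^{d_i}$, the matrix $R^{-1}(\mathcal C_a-m_a^2)$ tends to multiplication by $2\Gamma_{W_a}\!\cdot p_a$ on $Z'$. By (3.5), $R^{-1}(\gamma_\mu-m_a^2)$ tends to $2j$. Therefore

$$\Pi_a\ \longrightarrow\ \prod_{\mu\neq\mathbf w}\frac{\Gamma_{W_a}\!\cdot p_a-j}{h_1-j},$$

where $\mathbf w$ and $h_1$ refer to the $a$-th field.

For $p_a^2=1$ the element $\Gamma\cdot p_a$ is conjugate to $D$, and so to $-J^{+-}$. The limit is thus the projector onto its top eigenspace in $W_a$. As a representation of the $so(d-2)$ fixing all three momenta, this eigenspace is $U_a$. The trace on $(W^*)^{so(d-2)}$ equals (5.1), which proves Theorem 2.

## 6 Higher orders

**Theorem 3.** *Consider finitely many massive fields. Every local solution of Eqs. (2.6) through order $n$ extends to a local solution through order $n+1$, and hence to all orders.*

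Two extensions to order $n+1$ differ by a vertex. The general interacting action is therefore obtained by choosing, at each order, an arbitrary vertex from Theorem 1.

The proof uses an auxiliary covariant theory. For each massive field, take its $W$-valued scalar $\Phi$ and an independent $W^*$-valued scalar $\bar\Phi$, with the Lagrangian

$$\mathcal L_2=-\frac{d^dx}{z^d}\big(\nabla\bar\Phi\cdot\nabla\Phi+m^2\bar\Phi\Phi\big).$$

**Lemma.** *Let $\mathcal L=\mathcal L_2+\mathcal L_3+\dots$ be a formal sum of covariant Lagrangians. It defines a local solution of (2.6) for the auxiliary theory to all orders. Adding $\mathcal L_f$ to $\mathcal L_m$ leaves the orders below $m$ unchanged and adds $c_f$ to $G_{[m]}$.*

*Proof.* Solve the field equations for $\partial^-\Phi$ by iteration in the number of fields. The only operator to be inverted is $\partial^+$. Every covariant expression then becomes, on $\Sigma$, a local series in the data $\Phi|_\Sigma$. The symmetries act on the data by local vector fields $V_G$ representing $\mathfrak g$. For $G\in\mathfrak k$ the vector $\xi_G$ is tangent to $\Sigma$, so $V_G$ is the free linear transformation.

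Integrating by parts with covariant derivatives, we obtain a covariant form $\theta$ with $\delta\mathcal L=d\theta$ on solutions. Put

$$\Theta=\int_\Sigma\theta,\qquad \Omega=\delta\Theta,\qquad \ell_G=\int_\Sigma i_{\xi_G}\mathcal L .$$

Covariance of $\theta$ gives $L_{V_G}\Theta=\int_\Sigma i_{\xi_G}d\theta=\delta\ell_G$. Hence

$$i_{V_G}\Omega=\delta\hat G,\qquad \hat G=\ell_G-i_{V_G}\Theta .\tag{6.1}$$

Expand $\Theta=\Theta_2+\Theta_3+\dots$ in the fields. Since $\Sigma$ is null, $\mathcal L_2$ contributes no $\partial^-\Phi$ to $\Theta$ or to $\hat G$. Its contributions are exactly $\Theta_2$ and $G_{[2]}$. For $G\in\mathfrak k$ we have $\ell_G=0$ and $V_G$ is linear, so each $\Theta_m$ is $\mathfrak k$-invariant.

For $m=3,4,\dots$ in turn, substitute $\Phi\to\Phi+Y$, where

$$i_Y\,\delta\Theta_2=-\Theta_m .$$

This $Y$ is local and commutes with $\mathfrak k$. The substitution makes $\Theta_m$ exact and does not change lower orders. In the end $\Omega$ is the free symplectic form, and $\mathfrak k$ still acts linearly. The charges (6.1) are then local, and they are quadratic for $G\in\mathfrak k$. Their brackets reproduce $\mathfrak g$ with no constant terms, because they vanish at zero field.

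Adding $\mathcal L_f$ at order $m$ changes $\Theta_m$ by some $\Theta_f$. It changes (6.1) at that order by $c_f(G)-i_{V_G}\Theta_f$, where only the linear part of $V_G$ enters. The corresponding change $Y_f$ of $Y$ contributes

$$i_{Y_f}\delta G_{[2]}=i_{Y_f}i_{V_G}\delta\Theta_2=i_{V_G}\Theta_f .$$

The net change is $c_f(G)$. This proves the Lemma.

We next embed the physical phase space, with its symplectic form $\omega$, in the auxiliary one. Set $\varphi=\mathcal T\phi$, and define $\bar\varphi$ as a linear function of $\phi$ by requiring

$$\int_\Sigma\bar\varphi\,\beta\chi=\text{const}\cdot\omega(\phi,\mathcal T'\chi)\qquad\text{for all }\chi .$$

This map is local and commutes with $\mathfrak g$. Since $\mathcal T'\mathcal T=1$, it is symplectic for a suitable constant. Its symplectic adjoint is then a local left inverse. The auxiliary phase space thus splits, locally and invariantly, into the physical fields and an orthogonal set of extra fields.

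Regard the given solution through order $n$ as a solution of the auxiliary theory in which the extra fields are free. We claim that it agrees through order $n$ with one given by the Lemma, up to a local canonical transformation preserving the kinematical charges.

Suppose the two agree below order $m\le n$. Their difference at order $m$ is a vertex. By Theorem 1 it equals $c_f+u\cdot G$, with $u$ local and $\mathfrak k$-invariant. We remove the first term by changing $\mathcal L_m$, and the second by the canonical transformation generated by $u$. The claim follows by induction.

The solution so obtained exists to all orders, so its term $G_{[n+1]}$ satisfies (2.6). The right-hand side of that equation involves only physical fields. Setting the extra fields to zero commutes with the free action of $\mathfrak g$, and therefore gives the required physical $G_{[n+1]}$. This proves Theorem 3.

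**Conclusions.** For massive AdS fields, the light-cone formulation admits precisely the local interactions that come from covariant Lagrangians, and none of them is obstructed. Two problems remain open. i) At the massless value of $E_0$ our splitting fails, so gauge fields need a separate treatment. ii) Our series are formal, and nothing is claimed about their convergence or about causality. Those requirements, and the boundary terms at $z=0$, may restrict the couplings that the symmetry algebra leaves free.

## Appendix A. Free generators

The commutators $[J^{+i},P^-]=-P^i$ and $[K^+,P^-]=-D-J^{+-}$, used in (3.4) with $Y=(E_0,U)$, give

$$P^-=-\tfrac12(2y_+y_-+y_iy_i)\,q^++y_-(y\cdot q-E_0+D_U)-y_iP^i_U .$$

Inserting (3.3) here and in the other generators, we find

$$\begin{aligned}
&P^-=-\frac1{2\beta}\Big(\partial^I\partial^I+\frac{1-2\kappa}z\partial_z\Big)+D_Uy_--P^i_Uy_i,\qquad J^{+-}=\beta\partial_\beta+d-1-E_0,\\
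&P^i=\partial^i+P^i_U,\qquad D=\mathsf D+D_U,\qquad K^i=-\tfrac12x^Jx^J\partial^i+x^i\mathsf D+K^i_U,
\end{aligned}\tag{A.1}$$

where $\mathsf D=x^I\partial^I-\beta\partial_\beta$.

Conjugation by $\rho_{E_0}$ brings $J^{+-}$ to the form (2.2) and adds $\frac{d-4}2$ to $\mathsf D$. It replaces $\partial_z^2+\frac{1-2\kappa}z\partial_z$ by $\partial_z^2-(\kappa^2-\frac14)/z^2$.

Conjugation by $\Lambda$ turns $P^i$ into $\partial^i$. Commutators with $P^i$ then fix the dependence on $x^i$, so it suffices to work at $x^i=0$. There the conjugation acts by

$$\partial^i\to\partial^i-\frac{P^i_U}z,\qquad \partial_z\to\partial_z-\frac{D_U}z,\qquad P^i_U\to\frac{P^i_U}z,\qquad K^i_U\to zK^i_U .$$

The first-order terms in $P^-$ cancel, and we obtain (2.2)–(2.4).

To compare with [1], introduce the $so(d-2)$ vector $L^I=(\frac12P_U^i-K_U^i,\,D_U)$ and put $M^2=M^{IJ}M^{IJ}$. The Casimir operator of $U$ is $C_U=L^IL^I-\frac12M^2$. Then (2.4) takes the form used in [1]:

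$$A=\kappa^2-\tfrac14+C_U+\tfrac12M^2+M^{zi}M^{zi}+2B^z,\qquad B^I=-\kappa L^I+\tfrac14[M^2,L^I].\tag{A.2}$$

In the $so(d-1)$-invariant scalar product, $M^{IJ}$ is anti-hermitian and $L^I$ is hermitian. Between the $so(d-2)$ components with highest weights $\lambda$ and $\lambda+e_j$, the raising and lowering blocks of $B^I$ are those of $-(\kappa\pm\tau)L^I$, where $\tau=\lambda_j+\frac{d-1}2-j$. The diagonal blocks are those of $-\kappa L^I$.

The branching rule gives $|\tau|\le h_1+\frac{d-3}2-k$, so $|\tau|<\kappa$ for $E_0>h_1+d-2-k$. Since $\tau$ depends only on $j$ and $\lambda_j$, rescaling the components row by row turns both blocks into those of $-\sqrt{\kappa^2-\tau^2}\,L^I$. Then $A$ is hermitian for a positive scalar product. The action (2.1) is invariant under $\mathfrak k$ and $P^-$, and these generate $\mathfrak g$.

For totally symmetric fields,

$$\kappa^2-\tau^2=(E_0-\lambda_1-d+2)(E_0+\lambda_1-1).$$

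With $\lambda_1=s'$ for bosons and $\lambda_1=s'+\frac12$ for fermions, these are the energy-dependent factors found in [1].

## Appendix B. Absence of poles

We show that for $d\ge4$ and $n\ge3$ the ring $\mathcal R_n$ embeds in $\mathcal R_n[\beta_S^{-1}]$, and that

$$(\mathcal R_n[\beta_S^{-1}]\otimes W^*)^{\mathfrak l}=(\mathcal R_n\otimes W^*)^{\mathfrak l}.\tag{B.1}$$

Let $Z_m$ be the variety of $m$ complex null vectors with zero sum, and put $e_m=(m-1)d-m$. Then $\dim Z_m=e_m+1$ for $m=1,2$.

For $m\ge3$ we have $\dim Z_m=e_m$. Every component has dimension at least $e_m$, by the number of equations. For the upper bound, consider three kinds of points.

- Where some $p_a$ vanishes, the dimension is at most $e_{m-1}+1\le e_m$, by induction.
- Where all $p_a$ are non-zero and parallel, the dimension is $d+m-3\le e_m$.
- Elsewhere the $m+d$ equations have independent differentials.

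Thus the equations form a regular sequence, and $\mathcal R_n$ is Cohen–Macaulay. We use two standard properties of such rings [15]. An element that vanishes on no component is not a zero divisor. A proper ideal whose zero set has codimension at least two contains a regular sequence of length two.

Put $p_S=\sum_{a\in S}p_a$ and $m=|S|$. The locus $p_S=0$ is $Z_m\times Z_{n-m}$, whose dimension is at most

$$e_m+e_{n-m}+2=e_n-(d-2).$$

Its codimension is therefore at least two.

The components of $Z_n$ are invariant under $SO(d,\mathbb C)$. If $\beta_S=p_S^+$ vanished on one of them, so would $p_S$, which is impossible. Hence the $\beta_S$ are not zero divisors, and the embedding follows.

Now let $v$ be an invariant on the left of (B.1). Consider the ideal

$$I=\{s\in\mathcal R_n:\ sv\in\mathcal R_n\otimes W^*\}.$$

It is $\mathfrak l$-invariant by the Leibniz rule, and hence invariant under $SO(d,\mathbb C)$. It contains a power of $\prod_Sp_S^+$. It therefore contains a power of $\prod_S(\eta\cdot p_S)$ for every null vector $\eta$.

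If all $p_S$ are non-zero, this product is non-zero for generic $\eta$. So the zero set of $I$ lies in the union of the loci $p_S=0$, and has codimension at least two.

Either $I$ is the whole ring, or it contains a regular sequence $s_1,s_2$. In the second case, the identity $s_2(s_1v)=s_1(s_2v)$ shows that $s_1v$ is divisible by $s_1$ in $\mathcal R_n\otimes W^*$. In both cases $v$ has no poles, which proves (B.1).

## References

[1] R.R. Metsaev, *Massive totally symmetric fields in AdS(d)*, Phys. Lett. B 590 (2004) 95, hep-th/0312297.

[2] R.R. Metsaev, Nucl. Phys. B 563 (1999) 295, hep-th/9906217.

[3] R.R. Metsaev, hep-th/0412311; arXiv:1507.06584.

[4] R.R. Metsaev, *Generic light-cone gauge approach in (A)dS*, arXiv:2612.46837.

[5] R.R. Metsaev, hep-th/0512342; arXiv:0712.3526.

[6] R.R. Metsaev, Nucl. Phys. B 936 (2018) 320, arXiv:1807.07542; E. Skvortsov, JHEP 06 (2019) 058, arXiv:1811.12333.

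[7] J. Kozaki and Y. Neiman, arXiv:2606.17380.

[8] E. Joung, L. Lopez and M. Taronna, arXiv:1203.6578; C. Sleight and M. Taronna, arXiv:1603.00022.

[9] R.R. Metsaev, Phys. Lett. B 354 (1995) 78.

[10] G. Zuckerman, Ann. Math. 106 (1977) 295; D. Karateev, P. Kravchuk and D. Simmons-Duffin, arXiv:1706.07813; M.S. Costa and T. Hansen, arXiv:1805.01492.

[11] D. Ponomarev, arXiv:1611.00361.

[12] J. Lee and R.M. Wald, J. Math. Phys. 31 (1990) 725; K. Andrzejewski, K. Bolonek, J. Gonera and P. Maslanka, quant-ph/0701228.

[13] G. Mack and A. Salam, Ann. Phys. 53 (1969) 174.

[14] G. Mack, Commun. Math. Phys. 53 (1977) 155; P. Kravchuk and D. Simmons-Duffin, arXiv:1612.08987.

[15] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995, Ch. 18.
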